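\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{\mathcal E\mathit{nd}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
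\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Connected ID-Galois groups on projective curves]{Connected groups as iterative differential Galois groups on projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the connected inverse Galois problem for iterative differential equations without singularities on ordinary curves. Let $X$ be an ordinary projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p$ other than $\overline{\mathbb F}_p$. A connected linear algebraic group is the Galois group of such an equation on $X$ if and only if it has a Zariski dense subgroup with $g$ generators.

This condition is necessary on every curve. Over fields of infinite transcendence degree, we also realise all connected reductive groups, and all connected groups with at most $2g/3$ topological generators, on every curve of genus $g\geq 2$.
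\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A derivation in characteristic $p$ kills all $p$-th powers, and so has too many constants for a satisfactory Galois theory of linear differential equations. Matzat and van der Put \cite{MP1} obtained such a theory from iterative derivations, the basic example being the family of operators on $C(z)$ that send $z^k$ to $\binom kn z^{k-n}$. The Galois groups of this theory are affine group schemes of finite type over the field of constants $C$ (see also \cite{Ma1}).

Assume that $C$ is algebraically closed. Every reduced such group scheme is a Galois group over $C(z)$ by \cite[Thm.~8.8]{MP2}. Maurischat \cite{Ma2} extended this to all iterative differential fields other than $C$ that are finitely generated over their constants $C$. These theorems put no restriction on the singularities of the equation. The finer form of the inverse problem fixes a projective curve $X$ together with the set of points at which singularities are allowed. If this set is non-empty, the connected groups that occur were determined in \cite{MP1} and \cite{Ro}.

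We treat the remaining case for connected groups, in which no singularity is allowed. The equations are then the stratified bundles on $X$, and their Galois groups are the algebraic quotients of the stratified fundamental group. Over the complex numbers, the Riemann--Hilbert correspondence shows that a group occurs exactly if it is the Zariski closure of a quotient of the surface group (cf.~\cite{TT}, and \cite{BW} for recent work over other fields of characteristic zero). In characteristic $p$ there is no such correspondence. Dos Santos \cite{dS} showed that the Galois groups are reduced and that the unipotent ones are finite, and \cite{BKP} relates them to the monodromy of strongly semistable bundles. The closest earlier result is an existence theorem for Mumford curves over complete valued fields. Using their uniformisation, as Gieseker did in \cite{Gi1}, van der Put \cite[Thm.~4.2]{vdP} realised on a Mumford curve of genus $g$ every group with $g$ topological generators. We prove that, for connected groups, this condition is the exact answer on all ordinary curves.

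\begin{mainthm}[Theorem \ref{thm:main}]
Let $C$ be an algebraically closed field of characteristic $p$ which is not algebraic over $\Fp$, and let $X$ be an ordinary smooth projective curve of genus $g\geq 2$ over $C$. A connected reduced affine algebraic group $G$ over $C$ is the Galois group of an iterative differential module without singularities on $X$ if and only if $G(C)$ contains a Zariski dense subgroup generated by $g$ elements.
\end{mainthm}

The ordinary curves form a dense open subset of the moduli space. Thus, as far as connected quotients are concerned, the stratified fundamental group of a general curve behaves like a free group on $g$ generators, whether or not the curve has a uniformisation. This is a counterpart in positive dimension of Shafarevich's theorem \cite{Sh} that a finite $p$-group occurs on an ordinary curve exactly if it has $g$ generators.

We prove the necessity of the condition for all curves. If $C$ has infinite transcendence degree, we also prove sufficiency on all curves for solvable groups and for groups with a self-centralising maximal torus (Theorem \ref{thm:all}). In particular, \emph{every connected reductive group occurs on every curve of genus at least two} over such a field. The same theorem realises every connected group with at most $(2g+\sigma)/3$ topological generators on a curve of $p$-rank $\sigma$. We do not know whether the Main Theorem holds in full for non-ordinary curves. We do not treat non-connected groups, for which the problem includes that of finding all finite quotients of the \'etale fundamental group.

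The proof has two parts. In Section \ref{sec:lifting}, we show that the passage from the reductive quotient of $G$ to $G$ is governed by first cohomology, in the same way for the fundamental group and for a free group. The models for this step are Gasch\"utz's count of generators \cite{Ga} and the theorems of Pacheco--Stevenson \cite{PS} and Borne \cite{Bn} on finite covers. It then remains to realise each reductive group by a stratified bundle whose cohomology is as large as possible. For this, we deform a bundle with small Galois group over a power series ring (Section \ref{sec:families}), and descend the result to $C$ (Section \ref{sec:inverse}). For non-ordinary curves, the starting point of the deformation comes from Raynaud's theta divisor \cite{Ra}.

\section{Notation}

Throughout, $C$ is an algebraically closed field of characteristic $p>0$. An {\bf algebraic group} is a reduced affine group scheme of finite type over an algebraically closed field, and its subgroups are taken to be closed and reduced. Modules are rational and, unless stated otherwise, finite dimensional. A homomorphism of affine group schemes is called surjective if it is faithfully flat. We write $H^i(\Gamma,W)$ for Hochschild cohomology, and $h^i$ for the dimension of a cohomology group. For an algebraic group $G$ over $C$, we denote by $R_u(G)$ its unipotent radical, and by $d(G)\leq\infty$ the least number of elements of $G(C)$ that generate a Zariski dense subgroup.

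Let $X$ be a smooth connected projective curve of genus $g\geq 2$ over $C$, with a base point $x$. We write $X^{(n)}$ for its Frobenius twists and $\Fr:X^{(n)}\to X^{(n+1)}$ for the relative Frobenius maps. On $X^{(n)}$ we have the vector bundle
\[ B_n:=\Fr^n_*\cO_X/\cO_{X^{(n)}}. \]
The {\bf $p$-rank} $\sigma$ of $X$ is the rank of $H^1(X^{(n)},\cO)\to H^1(X,\cO)$ for large $n$. The kernel of this map is $H^0(B_n)$, so
\begin{equation}\label{eq:prank}
h^0(B_n)\leq g-\sigma\qquad\text{for all } n.
\end{equation}
The curve is {\bf ordinary} if $\sigma=g$.

\begin{lem}[Raynaud]\label{lem:raynaud}
For all $N$ in a dense open subset of $\Pic^0(X^{(n)})$, one has $H^0(B_n\otimes N)=0$.
\end{lem}

\begin{proof}
For $n=1$, this is \cite[Thm.~4.1.1]{Ra}. In general, $B_n$ has a filtration whose graded pieces are the direct images of the bundles $B_1$ of the curves $X,\ldots,X^{(n-1)}$. The claim follows from the projection formula, since $\Fr^*$ is an isogeny on Jacobians.
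\end{proof}

\subsection*{Stratified bundles}

Each separating element $z$ of $C(X)$ defines an iterative derivation $\theta_z$. Any two of these are equivalent in the sense of \cite[Sect.~3]{Ma2}, and so have the same iterative differential modules. Such a module is {\bf without singularities} if it is the generic fibre of a {\bf stratified bundle}, that is, of a vector bundle on $X$ with an action of the sheaf of all differential operators. By a theorem of Katz \cite[Thm.~1.3]{Gi2}, a stratified bundle is the same as an {\bf $F$-divided bundle}: a sequence $E=(E_n)_{n\geq 0}$ of vector bundles $E_n$ on $X^{(n)}$ with isomorphisms $\Fr^*E_{n+1}\cong E_n$.

The fibre at $x$ identifies the stratified bundles with the modules over an affine group scheme $\Pi=\Pi(X)$. Its coordinate ring is perfect \cite[Thm.~11]{dS}. The image of $\Pi$ in $\mathrm{GL}(E_x)$ is the {\bf Galois group} of $E$. It agrees with the iterative differential Galois group of the generic fibre, because subobjects of the generic fibre extend to $X$ (cf.~\cite[Lemma 2.5]{Ki}). We say that an algebraic group {\bf occurs on $X$} if it is such a Galois group, or equivalently a quotient of $\Pi$. The finite groups that occur are the quotients of the \'etale fundamental group.

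\begin{lem}\label{lem:cohomology}
Let $W$ be a $\Pi$-module, and let $(E_n)$ be the corresponding $F$-divided bundle.
\begin{enumerate}
\item We have $H^1(\Pi,W)\cong\varprojlim H^1(X^{(n)},E_n)$, and the functor $H^1(\Pi,-)$ is right exact.
\item We have $h^1(\Pi,W)\leq (g-1)\dim W+\dim W^\Pi$.
\item If $h^0(B_n\otimes E_n)\leq\delta$ for all $n$, then $h^1(\Pi,W)\geq (g-1)\dim W-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
An extension of the trivial object by $(E_n)$ has compatible classes in the spaces $H^1(E_n)$. Conversely, extensions representing compatible classes can be linked by isomorphisms. Up to automorphisms of the extensions, the choices for these are parametrised by $\varprojlim^1H^0(E_n)$, which vanishes as the spaces have finite dimension. This gives the isomorphism. On a curve, a surjection of bundles induces a surjection on $H^1$. The kernels have finite dimension, so surjectivity passes to the limit. This proves (1).

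The degree of $E_n$ is divisible by all powers of $p$, hence zero. So $h^1(E_n)=(g-1)\dim W+h^0(E_n)$. The spaces $H^0(E_n)$ form a decreasing chain with intersection $W^\Pi$, and any finite dimensional subspace of $\varprojlim H^1(E_n)$ injects into $H^1(E_n)$ for large $n$. This proves (2).

By the exact sequence $0\to E_n\to\Fr^n_*E_0\to B_n\otimes E_n\to 0$, the image of $H^1(E_n)$ in $H^1(E_0)$ has dimension at least $(g-1)\dim W-\delta$. These images stabilise, and by the Mittag-Leffler property the limit maps onto the stable image. This proves (3).
\end{proof}

\begin{lem}\label{lem:basechange}
Let $C'\supseteq C$ be algebraically closed, and let $E$ be a stratified bundle on $X$ with Galois group $M$. Then $E_{C'}$ has Galois group $M_{C'}$, and $h^1(\Pi(X_{C'}),W\otimes C')=h^1(\Pi(X),W)$ for every $M$-module $W$.
\end{lem}

\begin{proof}
The Galois group $M'$ of $E_{C'}$ is contained in $M_{C'}$. By Chevalley's theorem, it is the stabiliser of a line $\ell\subseteq W\otimes C'$ for some $M$-module $W$. The corresponding line subbundle spreads out to a subbundle on $X\times\Spec A$, with $A\subseteq C'$ finitely generated over $C$. As the quotient bundle has no $A$-torsion, this subbundle is stable under the differential operators of $X$. Hence the specialisations of $\ell$ at the $C$-points of $\Spec A$ are stable under $M$. These points are dense, so $\ell$ is stable under $M$, and $M'=M_{C'}$.

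By Lemma \ref{lem:cohomology}(1), $h^1(\Pi,W)$ is the supremum over $n$ of the dimensions of the stable images in $H^1(E_n)$, where $(E_n)$ corresponds to $W$. These dimensions do not change under field extension.
\end{proof}

\subsection*{Reductive groups}

\begin{lem}\label{lem:reductive}
Let $L$ be a connected reductive group over $C$ with maximal torus $T$.
\begin{enumerate}
\item Let $C'\supseteq C$ be algebraically closed. Only finitely many subgroups of $L_{C'}$ contain $T_{C'}$, and they are defined over $C$. If the Lie algebra of such a subgroup contains all root spaces, then the subgroup is $L_{C'}$.
\item If $C$ is not algebraic over $\Fp$, then $d(L)\leq 2$, and $\dim W^T\leq\frac13\dim W$ for every non-trivial simple $L$-module $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a subgroup as in (1). Its identity component $M^0$ is generated by the torus and the root groups of the roots occurring in $\Lie M$ \cite[Prop.~13.20]{Bo}. By conjugacy of maximal tori, $M=M^0N_M(T)$. As the Weyl group is finite, (1) follows.

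For (2), choose $a\in T(C)$ with multiplicatively independent coordinates, and choose $b\in L(C)$ outside the proper subgroups containing $T$. The powers of $a$ are dense in $T$, so $a$ and $b$ generate a dense subgroup of $L$. This subgroup has no invariants in $W$ or in its dual, and Scott's inequality \cite[Thm.~1]{Sc} gives
\[ \dim W^a+\dim W^b+\dim W^{ab}\leq\dim W. \]
The conjugates of $T$ are dense in $L$. By semicontinuity, each term on the left is therefore at least $\dim W^T$.
\end{proof}

\section{Lifting along the unipotent radical}\label{sec:lifting}

In this section, we decide when a surjection onto $G/R_u(G)$ lifts to a surjection onto $G$. Free groups and fundamental groups can be treated together.

\begin{defn}
An affine group scheme $\Gamma$ over $C$ is {\bf admissible} if its coordinate ring is perfect, the spaces $H^1(\Gamma,W)$ have finite dimension, and the functor $H^1(\Gamma,-)$ is right exact.
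\end{defn}

\begin{exmp}\label{ex:free}
By Lemma \ref{lem:cohomology}, $\Pi$ is admissible.

Let $\Phi_d$ be the affine group scheme whose modules are the finite dimensional representations of the free group $F_d$ on $d$ generators. An algebraic group $G$ is a quotient of $\Phi_d$ exactly if $d(G)\leq d$. The coordinate ring of $\Phi_d$ consists of the matrix coefficients, viewed as functions on $F_d$. It is perfect, since taking $p$-th roots of all matrix entries turns a representation into a representation. Moreover, $H^1(\Phi_d,W)=H^1(F_d,W)$ is the cokernel of the natural map $W\to W^d$. So $\Phi_d$ is admissible, and
\[ h^1(\Phi_d,W)=(d-1)\dim W+\dim W^{\Phi_d}. \]
\end{exmp}

\begin{lem}\label{lem:weak}
Let $\Gamma$ be admissible. Let $1\to W\to G\to\bar G\to 1$ be an extension of algebraic groups in which $W$ is a vector space with a linear conjugation action. Then every homomorphism $\Gamma\to\bar G$ lifts to $G$, and the lifts form a torsor under the group of cocycles $Z^1(\Gamma,W)$.
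\end{lem}

\begin{proof}
Cohomology commutes with filtered colimits, so $H^1(\Gamma,-)$ is right exact on modules of arbitrary dimension. Embedding $W$ into an injective module $I$, we get $H^2(\Gamma,W)=H^1(\Gamma,I/W)=0$. As $\bar G$ is affine, the map $G\to\bar G$ has a section as a morphism of schemes. The extension is thus given by a Hochschild $2$-cocycle, which becomes a coboundary on $\Gamma$. This yields a lift. The last assertion is immediate.
\end{proof}

For an algebraic group $G$, let $G^\pf$ be the spectrum of the perfect closure of $C[G]$. A homomorphism $\rho$ from an admissible group to $G$ factors uniquely through a homomorphism $\rho^\pf$ to $G^\pf$, and $\rho^\pf$ is surjective if $\rho$ is. A homomorphism of algebraic groups that is bijective on $C$-points induces an isomorphism of the perfections.

Now let $G$ be connected. The simple $G$-modules are the simple modules of $G/R_u(G)$. We call such a module a {\bf radical factor} of $G$ if it is $G$-equivariantly isomorphic to $A'/A''$ for some connected normal subgroups $A''\subseteq A'$ of $G$ inside $R_u(G)$.

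\begin{prop}\label{prop:lifting}
Let $\Gamma$ be admissible, and let $G$ be a connected algebraic group.
\begin{enumerate}
\item If $\Gamma$ surjects onto $G$, then $\Ga$ is not a quotient of $G$, and $h^1(G^\pf,W)\leq h^1(\Gamma,W)$ for all $G$-modules $W$.
\item Let $\Gamma\to G/R_u(G)$ be surjective. Assume that $\Ga$ is not a quotient of $G$, and that $h^1(G^\pf,W)\leq h^1(\Gamma,W)$ for all non-trivial radical factors $W$. Then the given map lifts to a surjection $\Gamma\to G$.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality in (1) holds because inflation along a surjection is injective on $H^1$. If there were a surjection $\Gamma\to\Ga$, its Frobenius powers would be linearly independent in $\Hom(\Gamma,\Ga)=H^1(\Gamma,C)$, which has finite dimension.

We prove (2) by induction on $\dim R_u(G)$, the reductive case being trivial. Let $A\subseteq R_u(G)$ be a non-trivial connected normal subgroup of $G$ of minimal dimension. By a theorem of McNinch \cite{Mc}, a connected unipotent group with an action of a connected group has a stable filtration whose quotients are vector spaces with linear action. By minimality, $A$ is therefore a simple $G$-module $W$, and it is a radical factor.

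The group $\bar G=G/A$ satisfies the hypotheses, again by injectivity of inflation. So the given map lifts to a surjection $\bar\rho:\Gamma\to\bar G$. By Lemma \ref{lem:weak}, $\bar\rho$ has a lift $\rho:\Gamma\to G$. Assume that the image $M$ of $\rho$ is not $G$. It is reduced and satisfies $MA=G$. The reduced intersection of $M$ and $A$ is normalised by $M$ and by $A$, and it is a proper subgroup of $A$. By minimality it is finite, hence central in $G$.

If $W$ is trivial, then $A\cong\Ga$ is central and $M^0A=G$. So $M^0$ is normal, and $G/M^0$ is a non-trivial quotient of $A$. It is isomorphic to $\Ga$, contrary to the hypothesis.

Hence $W$ is non-trivial, and $W^G=0$. Then $M\to\bar G$ is bijective on points. Inverting it on perfections, we get a homomorphism $s:\bar G^\pf\to G$ over $\bar G$ with $\rho=s\circ\bar\rho^\pf$. The map $y\mapsto y\,s(\bar y)^{-1}$ is a cocycle $G^\pf\to W$ which is non-zero on $A^\pf$. Coboundaries and cocycles inflated from $\bar G^\pf$ vanish on $A^\pf$. Therefore
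\[ h^1(\bar G^\pf,W)<h^1(G^\pf,W)\leq h^1(\Gamma,W), \]
and there is $\xi\in Z^1(\Gamma,W)$ that is not inflated from $\bar G^\pf$.

We claim that the lift $\xi\rho$ is surjective. Otherwise, the preceding argument gives $\xi\rho=s'\circ\bar\rho^\pf$ for another homomorphism $s':\bar G^\pf\to G$ over $\bar G$. Then $\xi$ is inflated from the cocycle $y\mapsto s'(y)s(y)^{-1}$, a contradiction.
\end{proof}

\begin{thm}\label{thm:generators}
Let $G$ be a connected algebraic group, and let $d\geq 1$. If $d(G)\leq d$, then $\Ga$ is not a quotient of $G$, and
\[ h^1(G^\pf,W)\leq (d-1)\dim W\qquad\text{for all non-trivial simple $G$-modules } W. \]
The converse holds if $d\geq 2$ and $C$ is not algebraic over $\Fp$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:lifting} to the group $\Phi_d$ of Example \ref{ex:free}. For the converse, a surjection $\Phi_d\to G/R_u(G)$ is provided by Lemma \ref{lem:reductive}(2).
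\end{proof}

\section{Families of stratified bundles}\label{sec:families}

In this section, we construct stratified bundles by deformation and bound their Galois groups from below.

Let $\kappa$ be an algebraically closed field of characteristic $p$. Put $R=\kappa\ps t$ and $R_m=R/t^mR$. Let $K$ be the field of fractions of $R$, with algebraic closure $\Omega$. Let $\cX$ be a smooth projective curve over $R$ with connected geometric fibres $\cX_\kappa$ and $\cX_\Omega$ of genus $g$, and with a section $x$. Frobenius twists and Frobenius maps are taken relative to $R$. In this section, $\Pi$ stands for $\Pi(\cX_\kappa)$.

Let $L$ be a connected reductive group over $\kappa$ with Lie algebra $\fl$. Let $L_m$ be the Weil restriction of $L_{R_m}$ to $\kappa$, so that $L_m(\kappa)=L(R_m)$. It contains $L=L_1$ as the subgroup of constants. The reduction $L_{m+1}\to L_m$ is surjective, and its kernel $\fl t^m$ is a copy of the adjoint module.

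A {\bf framed torsor} is an $L$-torsor with a trivialisation along $x$. A {\bf divided torsor} on $\cX\otimes R_m$ is a sequence of framed torsors $\cP_n$ on $\cX^{(n)}\otimes R_m$ with isomorphisms of framed torsors $\Fr^*\cP_{n+1}\cong\cP_n$. The next lemma is the usual invariance of stratifications under nilpotent thickenings.

\begin{lem}\label{lem:crystal}
Isomorphism classes of divided torsors on $\cX\otimes R_m$ correspond bijectively to homomorphisms $\Pi\to L_m$, compatibly with reduction modulo lower powers of $t$.
\end{lem}

\begin{proof}
If $p^n\geq m$, the map $R\to R_m$, $r\mapsto r^{p^n}$, factors through the residue field. Hence there are canonical identifications
\begin{equation}\label{eq:constant}
\cX^{(n)}\otimes_RR_m=\cX_\kappa^{(n)}\otimes_\kappa R_m\qquad (p^n\geq m),
\end{equation}
compatible with $\Fr$ and $x$. An $F$-divided bundle is determined by its terms for large $n$, the other terms being pull-backs. So $F$-divided bundles on $\cX\otimes R_m$ are the same as $\Pi$-modules with a commuting action of $R_m$ for which they are free. This respects tensor products, exact sequences and the fibre along $x$.

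We view a torsor as an exact tensor functor on $L$-modules. A divided torsor is then an $R_m$-linear action of $\Pi$ on $W\otimes R_m$ for each $L$-module $W$, functorial in $W$ and compatible with tensor products. By Tannaka duality, this is a homomorphism $\Pi_{R_m}\to L_{R_m}$, that is, a homomorphism $\Pi\to L_m$.
\end{proof}

Let $(\rho_m:\Pi\to L_m)_{m\geq 1}$ be a compatible system of homomorphisms. By the lemma and Grothendieck's existence theorem, each $L$-module $W$ gives an $F$-divided bundle $\cE(W)=(\cE_n(W))_n$ on $\cX$ with fibre $W\otimes R$ along $x$. Restricting this tensor functor to $\cX_\Omega$, we obtain a homomorphism
\[ \rho_\Omega:\Pi(\cX_\Omega)\longrightarrow L_\Omega. \]
The images $\rho_m(\Pi)$ are algebraic groups with surjective transition maps. Hence the group
\[ \Lambda:=\varprojlim\rho_m(\Pi)(\kappa)\subseteq L(R) \]
maps onto each $\rho_m(\Pi)(\kappa)$.

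\begin{prop}\label{prop:family}
In this situation, the following hold.
\begin{enumerate}
\item The image of $\rho_\Omega$ contains $\Lambda$.
\item Let $W$ be an $L$-module, and let $(E_n)$ be the stratified bundle on $\cX_\kappa$ attached to $W$ by $\rho_1$. Then $h^0(B_n\otimes\cE_n(W)_\Omega)\leq h^0(B_n\otimes E_n)$ for all $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) is the semicontinuity theorem, since $B_n$ is defined on $\cX^{(n)}$ and commutes with base change.

The image of $\rho_\Omega$ is the stabiliser of a line $\ell\subseteq W\otimes\Omega$ for some $L$-module $W$. Write $\cE=\cE(W)$, and let $(N_n)$ be the subobject of $\cE_\Omega$ with fibre $\ell$. The subbundle $N_0$ is defined over a finite extension $K'$ of $K$. All $N_n$ are then defined over $K'$, as $N_n$ is the preimage of $\Fr^n_*N_0$ under $\cE_{n,\Omega}\to\Fr^n_*\cE_{0,\Omega}$.

Let $R'$ be the valuation ring of $K'$. Extend $N_n$ to the subsheaf $\cN_n\subseteq\cE_n\otimes R'$ for which the quotient $\cQ_n$ is flat over $R'$. As $\Fr$ is flat, $\Fr^*\cQ_{n+1}$ is flat over $R'$, and hence equals $\cQ_n$. On the special fibre, the length of the torsion of $\cQ_n$ is therefore divisible by all powers of $p$, and so is zero. It follows that $\cQ_n$ is locally free. Thus $(\cN_n)$ is an $F$-divided subbundle, and its fibre along $x$ is $\ell':=\ell\cap(W\otimes R')$.

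By \eqref{eq:constant}, the reduction of $(\cN_n)$ modulo $t^m$ defines a subobject of the stratified bundle on $\cX_\kappa$ attached to the $\Pi$-module $W\otimes R'/t^mR'$. So $\ell'/t^m\ell'$ is stable under $\rho_m(\Pi)$. This holds for all $m$, and hence $\Lambda$ stabilises $\ell$.
\end{proof}

On an ordinary curve, the underlying torsor of a family can be prescribed.

\begin{prop}\label{prop:prescribe}
Assume that $\cX_\kappa$ is ordinary. Let $\rho_m:\Pi\to L_m$ be a homomorphism which is trivial modulo $t$, with divided torsor $(\cP_n)$. Let $\cP$ be any framed torsor on $\cX$ that reduces to $\cP_0$ modulo $t^m$. Then $\rho_m$ is part of a compatible system for which $\cE_0(W)$ is the bundle associated with $\cP$ and $W$, for all $W$.
\end{prop}

\begin{proof}
Consider a framed torsor on $\cX^{(n)}\otimes R_j$ which is trivial modulo $t$. It lifts to $R_{j+1}$, since $H^2$ vanishes on a curve. The lifts have no non-trivial automorphisms, since $H^0(\cO(-x))=0$. Their isomorphism classes form a torsor under
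\[ H^1(\cX^{(n)}_\kappa,\cO(-x))\otimes\fl=H^1(\cX_\kappa^{(n)},\cO)\otimes\fl. \]
Pull-back by $\Fr$ is equivariant for the Frobenius map on these spaces, and that map is bijective as $\cX_\kappa$ is ordinary. By induction on $j$, the functor $\Fr^*$ is an equivalence between the framed torsors on $\cX^{(n+1)}\otimes R_j$ and those on $\cX^{(n)}\otimes R_j$ that are trivial modulo $t$.

For each $j$, the reduction of $\cP$ modulo $t^j$ is therefore the zeroth term of a unique divided torsor which is trivial modulo $t$. For $j=m$, this is $(\cP_n)$. Now apply Lemma \ref{lem:crystal}.
\end{proof}

The last two lemmas of this section serve to descend from $\Omega$ to small fields.

\begin{lem}\label{lem:algebraic}
Let $C_0\subseteq\Omega$ be algebraically closed, let $Y$ be a smooth projective curve over $C_0$, and let $E=(E_n)$ be a stratified bundle on $Y_\Omega$. If $E_0$ is defined over $C_0$, and $H^0(B_n\otimes\End E_n)=0$ for all $n\geq 1$, then $E$ is defined over $C_0$.
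\end{lem}

\begin{proof}
Assume that a model of $E_n$ over $C_0$ has been chosen. The connections with vanishing $p$-curvature on this model form a scheme $Z$ of finite type over $C_0$. By Cartier descent \cite[Thm.~5.1]{Ka}, $Z$ classifies the vector bundles on $Y^{(n+1)}$ together with an isomorphism of their pull-back with $E_n$. So $E_{n+1}$ defines a point of $Z(\Omega)$.

Put $B=\Fr_*\cO_{Y^{(n)}}/\cO_{Y^{(n+1)}}$. A tangent vector at this point is a torsor under $\End E_{n+1}$ with a trivialisation of the induced torsor under $\Fr_*\Fr^*\End E_{n+1}$. This is the same as a global section of the quotient sheaf $B\otimes\End E_{n+1}$. As $B\subseteq B_{n+1}$, the tangent space is zero. The point is therefore isolated, and so it is rational over $C_0$. The lemma follows by induction on $n$.
\end{proof}

\begin{lem}\label{lem:robust}
There are $a,b\in L(R)$, both congruent to $1$ modulo $t$, and an integer $m\geq 1$ with the following property. Any two elements of $L(R)$ that are congruent to $a$ and $b$ modulo $t^m$ generate a Zariski dense subgroup of $L_\Omega$.
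\end{lem}

\begin{proof}
Let $T$ be a maximal torus, and let $\chi_1,\ldots,\chi_r$ be a basis of its character group. Choose distinct positive integers $e_1,\ldots,e_r$ prime to $p$, and define $a\in T(R)$ by $\chi_i(a)=1+t^{e_i}$. Let $a'\in T(K)$ be $t$-adically close to $a$. For $n\neq 0$, the element $\chi_i(a')^n-1$ has valuation $e_ip^{v_p(n)}$. These valuations differ for different $i$, whatever the exponents are. Hence $\chi(a')\neq 1$ for every non-trivial character $\chi$, and the powers of $a'$ are dense in $T_\Omega$.

The kernel of $L(R)\to L(\kappa)$ is open in $L(K)$, hence Zariski dense. By Lemma \ref{lem:reductive}(1), it contains an element $b$ outside all proper subgroups containing $T_\Omega$. Every element close to $b$ has the same property.

No root takes the value $1$ at $a$, so the map $L\times T\to L$, $(h,s)\mapsto hsh^{-1}$, is smooth at $(1,a)$. By the implicit function theorem, each $a''\in L(K)$ close to $a$ has the form $ha'h^{-1}$, with $h$ close to $1$ and $a'\in T(K)$ close to $a$. If $b''$ is close to $b$, then so is $h^{-1}b''h$. Hence $a'$ and $h^{-1}b''h$ generate a dense subgroup, and so do $a''$ and $b''$.
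\end{proof}

\section{Inverse Galois problem for connected groups}\label{sec:inverse}

We return to a curve $X$ of genus $g\geq 2$ and $p$-rank $\sigma$ over $C$. Our goal is the following pair of theorems.

\begin{thm}\label{thm:main}
Assume that $C$ is not algebraic over $\Fp$. For a connected algebraic group $G$ over $C$, consider the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ occurs on $X$.
\item $d(G)\leq g$.
\item $\Ga$ is not a quotient of $G$, and $h^1(G^\pf,W)\leq (g-1)\dim W$ for all non-trivial simple $G$-modules $W$.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} is equivalent to \textup{(c)}. If $X$ is ordinary, all three conditions are equivalent.
\end{thm}

\begin{thm}\label{thm:all}
Assume that $C$ has infinite transcendence degree over $\Fp$. A connected algebraic group $G$ occurs on $X$ in each of the following cases.
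\begin{enumerate}
\item $d(G)\leq g$, and $G$ is solvable or has a maximal torus which is its own centraliser. This includes all connected reductive groups.
\item $d(G)\leq (2g+\sigma)/3$.
\end{enumerate}
\end{thm}

\begin{exmp}
Let $C$ be as in Theorem \ref{thm:all}. The group $\Ga^n\rtimes\Gm$, with $\Gm$ acting by scalars, needs exactly $n+1$ topological generators. So it occurs on $X$ if and only if $n<g$.

A connected group without quotient $\Ga$ is generated by finitely many tori, and so has finite $d(G)$. Hence a connected group occurs on all curves of sufficiently large genus if and only if it has no quotient $\Ga$.
\end{exmp}

\begin{rem}
The hypotheses on $C$ and $G$ in Theorem \ref{thm:main} cannot be dropped. On an ordinary curve over $\overline{\mathbb F}_p$, a compatible sequence of line bundles of orders $p^n$ has Galois group $\Gm$, whereas $d(\Gm)=\infty$ over this field. For a prime $\ell\neq p$, the finite group $(\mathbb Z/\ell)^{2g}$ occurs on every curve of genus $g$.
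\end{rem}

Let $L$ be a connected reductive group with maximal torus $T$. We call a stratified bundle on $X$ {\bf good for $L$} if its Galois group can be identified with $L$ in such a way that
\begin{equation}\label{eq:good}
h^1(\Pi(X),W)\geq (g-1)\dim W-(g-\sigma)\dim W^T
\end{equation}
for all simple $L$-modules $W$. Connected reductive groups and their simple modules are classified independently of the algebraically closed field of characteristic $p$. By Lemma \ref{lem:basechange}, a stratified bundle is therefore good if and only if it is good after an algebraically closed extension of $C$.

\begin{prop}\label{prop:ordinary}
If $C$ is not algebraic over $\Fp$ and $X$ is ordinary, then for every connected reductive group $L$ there is a stratified bundle on $X$ which is good for $L$.
\end{prop}

\begin{proof}
In the first step, we set up a family. Let $\kappa$ be the algebraic closure of $\Fp$ in $C$, and view $L$ as a group over $\kappa$. There is a smooth connected $\kappa$-variety $S$ of dimension $e\geq 1$, with $\kappa(S)\subseteq C$, such that $(X,x)$ comes from a pointed smooth projective curve over $S$. After shrinking $S$, all fibres are ordinary.

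Choose a closed point $s\in S$ with local coordinates $u_1,\ldots,u_e$. Send $u_1$ to $t$, and send the other $u_i$ to elements of $t\kappa\ps t$ such that all $e$ images are algebraically independent over $\kappa$. This defines a local embedding $\cO_{S,s}\to R=\kappa\ps t$. Let $\cX$ be the induced curve over $R$. We use the notation of Section \ref{sec:families}.

Let $C_0$ be the algebraic closure of $\kappa(S)$ in $\Omega$. It embeds into $C$ over $\kappa(S)$. The ring $R^0=R\cap C_0$ is a henselian discrete valuation ring with $R^0/t^jR^0=R_j$ for all $j$, and $\cX$ is defined over $R^0$.

\medskip

In the second step, we construct a good bundle over $\Omega$. Take $a$, $b$ and $m$ from Lemma \ref{lem:robust}. The images of $a$ and $b$ in $L(R_m)$ generate a finite $p$-group, since they lie in a unipotent group. By Shafarevich's theorem \cite{Sh}, the maximal pro-$p$ quotient of the \'etale fundamental group of $\cX_\kappa$ is free of rank $g\geq 2$. So this $p$-group is the image of a homomorphism $\rho_m:\Pi(\cX_\kappa)\to L_m$. Let $(\cP_n)$ be its divided torsor.

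The stack of $L$-torsors on our curve over $R^0$ is algebraic and smooth over $R^0$ (see e.g.~\cite{Wa}). Its $R_m$-point $\cP_0$ lifts to a smooth chart, as $\kappa$ is algebraically closed, and then to $R^0$ by Hensel's lemma. The framing lifts by Hensel's lemma too. We thus obtain a framed torsor $\cP$ which is defined over $R^0$ and reduces to $\cP_0$. Proposition \ref{prop:prescribe} extends $\rho_m$ to a compatible system with underlying torsor $\cP$.

The group $\Lambda$ of this system contains elements congruent to $a$ and $b$ modulo $t^m$. By Lemma \ref{lem:robust} and Proposition \ref{prop:family}(1), $\rho_\Omega$ is surjective. As $\rho_1$ is trivial and $\cX_\kappa$ is ordinary, Proposition \ref{prop:family}(2) and \eqref{eq:prank} give
\begin{equation}\label{eq:vanishing}
H^0(B_n\otimes\cE_n(W)_\Omega)=0\qquad\text{for all $n$ and all $L$-modules $W$.}
\end{equation}
Let $V$ be a faithful $L$-module. By Lemma \ref{lem:cohomology}(3), the bundle $E=\cE(V)_\Omega$ is good for $L$.

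\medskip

In the third step, we descend. The bundle $E_0$ is associated with $\cP$, and so it is defined over $C_0$. By \eqref{eq:vanishing} for $W=V\otimes V^*$ and Lemma \ref{lem:algebraic}, all of $E$ is defined over $C_0$. Base change from $C_0$ to $C$ yields a good bundle on $X$.
\end{proof}

On a non-ordinary curve, the trivial bundle is not a suitable starting point. We replace it by a generic torsor under a maximal torus.

\begin{prop}\label{prop:general}
If $C$ has infinite transcendence degree over $\Fp$, then for every connected reductive group $L$ there is a stratified bundle on $X$ which is good for $L$.
\end{prop}

\begin{proof}
The pointed curve $X$, the group $L$ and a maximal torus $T\cong\Gm^r$ are defined over an algebraically closed subfield $C_1\subseteq C$ of finite transcendence degree. We use these models, and put $J_n=\Pic^0(X^{(n)})$. Let $\kappa$ be an algebraic closure of $C_1(J_0^r)$. We apply Section \ref{sec:families} to the constant family $\cX=X_\kappa\otimes_\kappa R$, and write $\Pi=\Pi(X_\kappa)$.

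Let $Q_0\in J_0^r(\kappa)$ be the generic point, and choose $Q_{n+1}\in J_{n+1}^r(\kappa)$ with $\Fr^*Q_{n+1}=Q_n$. As $\Fr^*$ is an isogeny, each $Q_n$ is generic over $C_1$. This sequence gives $r$ stratified line bundles, hence a homomorphism $\rho_1:\Pi\to T\subseteq L$.

A non-trivial character $\chi$ of $T$ induces a surjection $J_n^r\to J_n$. So the line bundle $\chi(Q_n)$ is generic over $C_1$. In particular it is non-trivial, which shows that $\rho_1$ has image $T$. By Lemma \ref{lem:raynaud},
\begin{equation}\label{eq:torus}
H^0(B_n\otimes\chi(Q_n))=0\qquad\text{for all $n$ and all non-trivial }\chi.
\end{equation}
Lemma \ref{lem:cohomology}(3) now gives $h^1(\Pi,\fl_\alpha)\geq g-1>0$ for each root space $\fl_\alpha$. Choose a cocycle $\xi\in Z^1(\Pi,\fl)$ none of whose root components is a coboundary. It defines a lift $\rho_2=\xi\rho_1$ of $\rho_1$ to $L_2=\fl t\rtimes L$.

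We construct a compatible system $(\rho_m)$ such that each $\rho_m(\Pi)$ contains the constant torus $T$. Suppose that $\rho_m$ has this property. Take a lift $\rho_{m+1}$, namely the one just defined if $m=1$, and one provided by Lemma \ref{lem:weak} otherwise. Its image contains a torus $T'$ that maps onto $T\subseteq L_m$. Both $T'$ and $T$ are maximal tori of $\fl t^m\rtimes T$, so they are conjugate by an element of $\fl t^m$. Conjugating $\rho_{m+1}$ by this element, we obtain a lift of $\rho_m$ whose image contains $T$. For $m=1$, this changes $\xi$ by a coboundary, so that all its root components remain non-zero.

The group $\Lambda$ of this system contains $T(\kappa)$. By Proposition \ref{prop:family}(1) and Lemma \ref{lem:reductive}(1), the image of $\rho_\Omega$ is $M_\Omega$ for a subgroup $M\subseteq L$ over $\kappa$ containing $T$, and $\Lambda\subseteq M(R)$. Reducing modulo $t^2$, we see that $\xi$ takes values in $\Lie M$. This is a $T$-stable subspace of $\fl$, and so it contains all root spaces. Hence $M=L$.

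Let $W$ be an $L$-module. Decomposing it into weight spaces, we get from Proposition \ref{prop:family}(2), \eqref{eq:torus} and \eqref{eq:prank} that
\[ h^0(B_n\otimes\cE_n(W)_\Omega)\leq (g-\sigma)\dim W^T\qquad\text{for all } n. \]
By Lemma \ref{lem:cohomology}(3), the bundle $\cE(V)_\Omega$ is good for $L$ when $V$ is faithful.

This bundle consists of countably many vector bundles and isomorphisms. So it is defined over a countable algebraically closed field $C_2$ with $C_1\subseteq C_2\subseteq\Omega$. As $C$ has infinite transcendence degree over $C_1$, the field $C_2$ embeds into $C$ over $C_1$. Base change yields a good bundle on $X$.
\end{proof}

The two theorems follow by combining these bundles with the results of Section \ref{sec:lifting}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (b) and (c) are equivalent by Theorem \ref{thm:generators}. If $G$ is a quotient of $\Pi(X)$, then a non-trivial simple $G$-module has no invariants under $\Pi(X)$. So (a) implies (c) by Proposition \ref{prop:lifting}(1) and Lemma \ref{lem:cohomology}(2).

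Assume that $X$ is ordinary and that (c) holds. Proposition \ref{prop:ordinary} gives a surjection $\Pi(X)\to G/R_u(G)$ such that
\[ h^1(\Pi(X),W)\geq (g-1)\dim W\geq h^1(G^\pf,W) \]
for all non-trivial simple modules $W$. By Proposition \ref{prop:lifting}(2), it lifts to a surjection onto $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $T$ be a maximal torus of $G$. By Proposition \ref{prop:general}, there is a surjection $\Pi(X)\to G/R_u(G)$ satisfying \eqref{eq:good}. By Theorem \ref{thm:generators}, $\Ga$ is not a quotient of $G$. In view of Proposition \ref{prop:lifting}(2), it is enough to show that
\[ h^1(G^\pf,W)\leq (g-1)\dim W-(g-\sigma)\dim W^T \]
for every non-trivial radical factor $W$.

In case (1), we have $W^T=0$. If $G$ is solvable, this holds because $W$ is a non-trivial character. If $T$ is its own centraliser, then $T$ has no non-trivial fixed points in $R_u(G)$. It then has none in $W$, since taking fixed points of a torus preserves surjections of connected algebraic groups. The inequality now follows from Theorem \ref{thm:generators}. Connected reductive groups fall under this case by Lemma \ref{lem:reductive}(2).

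In case (2), Theorem \ref{thm:generators} and Lemma \ref{lem:reductive}(2) give
\begin{align*}
h^1(G^\pf,W)&\leq\Bigl(\frac{2g+\sigma}{3}-1\Bigr)\dim W=(g-1)\dim W-(g-\sigma)\frac{\dim W}{3}\\
&\leq (g-1)\dim W-(g-\sigma)\dim W^T.\qedhere
\end{align*}
\end{proof}

\end{document}
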